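\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\bi}{Bi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Survival amplitude at a crossing]{The survival amplitude at an energy-level crossing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
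Briet and Martinez have computed the survival amplitude of a predissociating state whose energy lies at the crossing of a confining level and a dissociative one. It consists of the resonant exponential, an explicit term of order $h^{2/3}$, and an error $\ord(h\la ht\ra^{-\infty})$. We derive their formula from one scalar estimate: with two mutually inverse weights, both uncoupled resolvents are $\ord(h^{-2/3})$. The coupling is then a regular perturbation, and second order perturbation theory suffices. The argument also sharpens the estimate on the coefficient of the exponential, and gives an error $\ord(h^{4/3}\la ht\ra^{-\infty})$ for a vector field coupling.
\end{abstract}

\maketitle

\noindent{\it Keywords:} Predissociation; resonances; level crossing; survival amplitude; weighted resolvent estimates.

\noindent{\it Subject classifications:} 34E20; 35B34; 47A55; 81Q20.

\section{Introduction}

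In the Born--Oppenheimer description of predissociation, a state $\phi$ bound in one electronic level decays because a coupling of size $h$ connects it to a second, dissociative level. Its energy $\lambda_0$ turns into a resonance $\rho_0$. We are interested in the one-dimensional case where $\lambda_0$ is within $\ord(h^{2/3})$ of the energy at which the two levels cross, so that the crossing is a turning point for both.

The resonances of this model were located by Fujii\'e, Martinez and Watanabe \cite{FMW1,FMW2} (see \cite{AFH} for tangential crossings). Continuing \cite{BrMa1}, Briet and Martinez \cite{BrMa2} then found the time evolution. If $g$ localizes the energy in a window of size $h$ around $\lambda_0$, their theorem reads
\begin{equation}\label{intro}
\la e^{-itH}g(H)\phi,\phi\ra=b\,e^{-it\rho_0}+\alpha h^{\frac23}e^{-it\lambda_0}F(ht)+\ord(h\la ht\ra^{-\infty}),
\end{equation}
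with $b=1+\ord(h^{1/3})$ and with explicit $\alpha$ and $F$. Their proof assembles the scalar resolvents from exact WKB solutions on two half-lines, and follows their action on four classes of functions. It then needs a cancellation in the fourth order term of the perturbation series and, for $b$, the asymptotics of the resonant state from \cite{FMW1}.

We show that these steps can be avoided. We choose two weights with $w_1w_2=1$ such that the distorted scalar resolvents satisfy
\begin{equation}\label{idea}
\|w_jR_j(z)w_j\|=\ord(h^{-\frac23}),\qquad j=1,2.
\end{equation}
The coupling exchanges the two levels, so the weights cancel in the perturbation series and each order gains a factor $h^{1/3}$. All terms beyond the second are then negligible by their size alone. Estimate \eqref{idea} comes from one Schur test on an explicit Airy kernel, the same for both levels. We construct no exact solution, we do not analyse the second turning point of the well, and we use no earlier asymptotic result on the coupled system.

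The proof gives slightly more than \eqref{intro}. It shows that $b=1+\ord(h^{2/3})$, and that the error is $\ord(h^{4/3}\la ht\ra^{-\infty})$ for a vector field coupling. The latter bound was announced without proof in \cite{BrMa2}.

Several ingredients are borrowed. The observation that each resolvent is smaller on its own classically forbidden side is in \cite{FMW1} and \cite[Section 5]{BrMa2}; our weights are a way of measuring it. Distributing weights between a resolvent and a perturbation is a classical device, see \cite{Ka}. The Airy comparison equation is Langer's \cite[Chapter 11]{Ol}, and it is used to bound Green kernels in \cite{FMW1,DaJi}. The contour argument is Hunziker's \cite{Hu2}. The Airy overlap integral is evaluated as in \cite{FMW2,BrMa2}.

The result is stated in Section 2. Section 3 introduces the weights and sums the perturbation series, granting \eqref{idea}, which is proved in Sections 4 and 5. The remainder is computed in Section 6, and $b$ in Section 7.

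\section{Assumptions and main result}

On $L^2(\R)\oplus L^2(\R)$, let
$$
H=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=h^2D_x^2+V_j(x).
$$
The hypotheses are those of \cite{BrMa2}.

\smallskip
\noindent{\bf Assumption (A1)} $V_1$ and $V_2$ are real on $\R$ and holomorphic in $\Gamma=\{|\im x|<\varepsilon_0\la\re x\ra\}$, for some $\varepsilon_0>0$. Here $\la s\ra=(1+|s|^2)^{1/2}$.

\smallskip
\noindent{\bf Assumption (A2)} Both have finite limits as $\re x\to\pm\infty$ in $\Gamma$. The limit of $V_2$ at $+\infty$ is negative, and the other three are positive.

\smallskip
\noindent{\bf Assumption (A3)} For some $x^*<0$, one has $V_1,V_2>0$ on $(-\infty,x^*)$, $V_1<0<V_2$ on $(x^*,0)$, and $V_2<0<V_1$ on $(0,+\infty)$. Moreover $V_1'(x^*)<0$, $\tau_1:=V_1'(0)>0$ and $\tau_2:=-V_2'(0)>0$.

\smallskip
\noindent{\bf Assumption (A4)} $W=a_0(x)+ia_1(x)hD_x$, with $a_0,a_1$ bounded and holomorphic in $\Gamma$, and real on $\R$.

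\smallskip
Fix $C_0>0$ and an eigenvalue $\lambda_0=\lambda_0(h)$ of $P_1$ such that $\mu_0:=h^{-2/3}\lambda_0\in[-C_0,C_0]$. Let $\varphi_0$ be a real normalized eigenfunction, and $\phi=(\varphi_0,0)$. Let $\cA(E)=\int(E-V_1)_+^{1/2}dx$ be the action. By the Bohr--Sommerfeld rule (see, e.g., \cite{Ya}), the distance from $\lambda_0$ to the rest of ${\rm Sp}(P_1)$ is $\pi h/\cA'(0)+o(h)$. We fix $0<\delta_0<\delta_1<\delta_2<\pi/\cA'(0)$ and put
$$
\cD=\{|z-\lambda_0|\le\delta_2h\},\qquad \Omega=\{\delta_0h/2\le|z-\lambda_0|\le\delta_2h\}.
$$
Thus $\dist(\Omega,{\rm Sp}(P_1))\ge ch$. Throughout, $c$ and $C$ are positive constants independent of $h$, $z$ and $t$.

Let $\xi_1$ be the increasing analytic solution of $\xi_1(\xi_1')^2=V_1-\lambda_0$ near $0$. The normalization constant $c_0=\ord(1)$ is defined by
\begin{equation}\label{c0}
\varphi_0=2c_0h^{-\frac16}(\xi_1')^{-\frac12}\ai(h^{-\frac23}\xi_1)+\ord(h)\quad\text{in $L^2$ near }0.
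\end{equation}
This is the constant of \cite{BrMa2} (see the proof of Proposition 9.1 there). Formula \eqref{c0} is reproved in Lemma \ref{approx}. It fixes $c_0$ modulo $\ord(h)$, an ambiguity that does not affect the theorem.

Finally, take $g_0\in C_0^\infty((-\delta_1,\delta_1);[0,1])$ equal to $1$ on $[-\delta_0,\delta_0]$, and set $g(\lambda)=g_0((\lambda-\lambda_0)/h)$. Let $\gamma_0$ be the real line, oriented to the right, with $[-\delta_0,\delta_0]$ replaced by the lower half of the circle $|\zeta|=\delta_0$. Define
\begin{gather*}
\cA_\phi(t)=\la e^{-itH}g(H)\phi,\phi\ra,\qquad
F(\lambda)=\int_{\gamma_0}\frac{e^{-i\lambda\zeta}g_0(\re\zeta)}{\zeta^2}\,d\zeta,\\
A_0(s)=(\tau_1\tau_2)^{-\frac16}(\tau_1+\tau_2)^{-\frac13}\ai\Big(-\Big(\frac{\tau_1+\tau_2}{\tau_1\tau_2}\Big)^{\frac23}s\Big).
\end{gather*}

\begin{theorem}\label{main}
Assume {\bf (A1)--(A4)}. For $h$ small, $H$ has exactly one resonance $\rho_0$ in $\cD$, and $\rho_0=\lambda_0+\ord(h^{5/3})$. Uniformly for $h$ small and $t\ge0$,
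\begin{equation}\label{law}
\cA_\phi(t)=\overline{\cA_\phi(-t)}=e^{-it\rho_0}b(h)+h^{\frac23}q_0(t,h)+\ord(h\la ht\ra^{-\infty}),
\end{equation}
where $b(h)=1+\ord(h^{2/3})$ and
$$
q_0(t,h)=\alpha\,e^{-it\lambda_0}F(ht),\qquad \alpha=4a_0(0)^2c_0^2A_0(\mu_0)^2.
$$
If $a_0(0)=0$, the error in \eqref{law} is $\ord(h^{4/3}\la ht\ra^{-\infty})$.
\end{theorem}

\begin{remark}\label{misprints}
This contains Theorem 2.1 of \cite{BrMa2}, once two misprints in its arXiv statement are corrected. There $F$ is defined with an extra factor $-2i$, which is absent from the formula obtained at the end of \cite[Section 9]{BrMa2}. Also, the expansion is stated for $t\in\R$, whereas the introduction of \cite{BrMa2} has $t\ge0$. Remark \ref{forced} shows that both corrections are necessary.
\end{remark}

\section{Preliminaries}

\subsection*{Distortion}
Let $\chi_\infty$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$. We set
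$$
x_\theta=x+i\theta\nu(x),\qquad \nu(x)=x\chi_\infty(x/x_\infty),
$$
where $x_\infty\ge3$ is fixed large, and then $\theta>0$ is fixed small. Functions on this curve are regarded as functions of $x\in\R$, and $\|\cdot\|$ is the norm of $L^2(\R)$. Replacing $x$ by $x_\theta$ and $d/dx$ by $\partial:=d/dx_\theta$ defines $P_j^\theta$, $W_\theta$, $W_\theta^*$ and $H_\theta$. For the bilinear form $(u,v)=\int uv\,dx_\theta$, the operator $P_j^\theta$ (with domain $H^2$) is symmetric, and $W_\theta^*$ is the transpose of $W_\theta$.

We use the following standard facts on analytic distortion \cite{AgCo,Hu1}, which are also the starting point of \cite{FMW1,BrMa2}. They involve no estimate in $h$.
\begin{itemize}
\item The spectrum of $P_1^\theta$ in $\cD$ is the algebraically simple eigenvalue $\lambda_0$. Its eigenfunction is $\varphi_0^\theta(x)=\varphi_0(x_\theta)$, and $(\varphi_0^\theta,\varphi_0^\theta)=1$.
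\item The resonances in $\cD$ are the eigenvalues of $H_\theta$. With $\phi_\theta=(\varphi_0^\theta,0)$, the function
$$
\cR(z):=((H_\theta-z)^{-1}\phi_\theta,\phi_\theta)
$$
equals $\la(H-z)^{-1}\phi,\phi\ra$ for $z\in\cD$, $\im z>0$.
\end{itemize}

\subsection*{Function spaces}
Put $\sigma_1=1$ and $\sigma_2=-1$, so that $\{\sigma_jx>0\}$ is classically forbidden for $P_j$. We define
$$
k(x)=\big(h^{\frac23}+\min(|x|,1)\big)^{\frac12},\qquad
\omega=\min(h^{-\frac13}k,\,h^{-\frac16}),\qquad
w_j=\omega^{\sgn(\sigma_jx)}.
$$
Then $w_1w_2=1$ and $h^{1/6}\le w_j\le h^{-1/6}$. Let $X_j$ and $Y_j$ be the spaces $H^1(\R)$ and $L^2(\R)$ with the norms
$$
\|u\|_{X_j}=\|w_ju\|+\|w_jh\partial u\|,\qquad \|f\|_{Y_j}=\|w_j^{-1}f\|.
$$
Directly from the definitions,
\begin{gather}
|(u,f)|\le C\|u\|_{X_j}\|f\|_{Y_j},\qquad \|u\|_{Y_j}\le h^{-\frac13}\|u\|_{X_j},\label{triv}\\
\|W_\theta u\|_{Y_1}\le C\|u\|_{X_2},\qquad \|W_\theta^*u\|_{Y_2}\le C\|u\|_{X_1}.\label{coupling}
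\end{gather}
The main estimate, proved in Sections 4 and 5, is the following.

\begin{proposition}\label{key}
For $h$ small, $R_j(z)=(P_j^\theta-z)^{-1}$ exists for $z\in\Omega$ if $j=1$, and for $z\in\cD$ if $j=2$. One has
$$
\|R_j(z)\|_{Y_j\to X_j}\le Ch^{-\frac23},\qquad \|\varphi_0^\theta\|_{X_1}\le Ch^{\frac16}.
$$
\end{proposition}

\subsection*{The perturbation series}
Write $H_\theta=H_0+hU$ with $H_0=P_1^\theta\oplus P_2^\theta$, and let $R=R_1\oplus R_2$. For $z\in\Omega$, Proposition \ref{key} and \eqref{coupling} show that $hUR$ has norm $\ord(h^{1/3})$ on $Y_1\oplus Y_2$. Hence
$$
(H_0+\beta hU-z)^{-1}=\sum_{n\ge0}R(-\beta hUR)^n,\qquad 0\le\beta\le1.
$$
The Riesz projector of the circle $|z-\lambda_0|=\delta_0h$ is continuous in $\beta$, and has rank one at $\beta=0$. So the spectrum of $H_\theta$ in $\cD$ is one simple eigenvalue $\rho_0\notin\Omega$, and there is a number $b=b(h)$ such that
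\begin{equation}\label{pole}
\cR(z)-\frac{b}{\rho_0-z}\quad\text{is holomorphic in }\cD.
\end{equation}

Take $\beta=1$. Since $R$ is symmetric and $R\phi_\theta=(\lambda_0-z)^{-1}\phi_\theta$, the term of order $n\ge1$ in $\cR(z)$ is
$$
\frac{(-h)^n}{(\lambda_0-z)^2}\big((UR)^{n-1}U\phi_\theta,\phi_\theta\big).
$$
It vanishes for odd $n$, because $U$ is off-diagonal. By Proposition \ref{key}, it is at most $C^nh^{n-2}h^{-2(n-1)/3}h^{1/3}=C^nh^{n/3-1}$. Summing over $n\ge4$ gives
\begin{equation}\label{born}
\cR(z)=\frac1{\lambda_0-z}+\frac{h^2T(z)}{(\lambda_0-z)^2}+\ord(h^{\frac13}),\qquad z\in\Omega,
\end{equation}
where the function
\begin{equation}\label{T}
T(z):=(R_2(z)W_\theta^*\varphi_0^\theta,W_\theta^*\varphi_0^\theta)=\ord(h^{-\frac13})
\end{equation}
is holomorphic in $\cD$.

\subsection*{Stone's formula}
For a function $\Lambda$ of $z$, we write
$$
[\Lambda](z)=\frac1{2i\pi}\big(\Lambda(z)-\overline{\Lambda(\bar z)}\big).
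$$
By the spectral theorem,
$$
\cA_\phi(t)=\lim_{\varepsilon\to0_+}\frac1{2i\pi}\int_\R e^{-itz}g(z)\big(\cR(z+i\varepsilon)-\overline{\cR(\bar z+i\varepsilon)}\big)dz.
$$
On the segment $|z-\lambda_0|\le\delta_0h$ we have $g=1$. Replace this segment by the upper half-circle in the first term and by the lower one in the second, and let $\varepsilon\to0$. Then move the first half-circle down, across the pole \eqref{pole}. The result is $\cA_\phi(t)=e^{-it\rho_0}b+r(t,h)$, with
\begin{equation}\label{rem}
r(t,h)=e^{-it\lambda_0}\int_{\gamma_0}e^{-iht\zeta}g_0(\re\zeta)\,h[\cR](\lambda_0+h\zeta)\,d\zeta.
\end{equation}

\section{Fundamental solutions}

We work on $I_1=[x^*/2,+\infty)$ and $I_2=\R$. For $z$ small, $V_j-z$ has a single zero $x_j=\sigma_jz/\tau_j+\ord(z^2)$ near $I_j$. Write
$$
V_j(x)-z=\sigma_j(x-x_j)Q_j(x,z).
$$
By (A1)--(A3), if $\eta$ and $|z|$ are small, then on $\{\dist(x,I_j)<\eta\la x\ra\}$ the function $Q_j$ is holomorphic, $|Q_j|\asymp\la x\ra^{-1}$, and $|\arg Q_j|$ is as small as we wish. On a smaller set of the same form, Langer's variable is
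\begin{equation}\label{xi}
\xi_j=\sigma_j(x-x_j)N_j^{\frac23},\qquad N_j=\frac32\int_0^1\sqrt{s\,Q_j(x_j+s(x-x_j),z)}\,ds.
\end{equation}
It is holomorphic in $(x,z)$, real for real arguments, and solves $\xi_j(\xi_j')^2=V_j-z$. The functions $N_j$ and $p_j:=\sigma_j\xi_j'=Q_j^{1/2}N_j^{-1/3}$ have small arguments, with $|N_j|\asymp\la x\ra^{-1/2}$ and $|p_j|\asymp\la x\ra^{-1/3}$. By Cauchy's inequalities, $p_j'/p_j$ and $S_j:=p_j^{1/2}(p_j^{-1/2})''$ are therefore bounded along the curve $x_\theta$, $x\in I_j$.

From now on $z\in\cD$, and these functions are evaluated at $x_\theta$. Differentiating twice, one checks that
$$
v_j=p_j^{-\frac12}\ai(h^{-\frac23}\xi_j),\qquad v_j^\sharp=p_j^{-\frac12}(\bi+i\ai)(h^{-\frac23}\xi_j)
$$
solve $(P_j^\theta-z+h^2S_j)v=0$ exactly. Their Wronskian is $v_j\partial v_j^\sharp-v_j^\sharp\partial v_j=\sigma_jh^{-2/3}/\pi$. Let $G_jf(x)=\int_{I_j}G_j(x,y)f(y)\,dy_\theta$, where
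\begin{equation}\label{G}
G_j(x,y)=G_j(y,x)=\pi h^{-\frac43}v_j(x)v_j^\sharp(y)\qquad\text{for }\sigma_jx\ge\sigma_jy.
\end{equation}
For $u$ smooth and compactly supported in the interior of $I_j$, integration by parts gives
\begin{equation}\label{left}
u=G_j(P_j^\theta-z+h^2S_j)u\quad\text{on }I_j.
\end{equation}

Fix $M$ large, so that $|x_j|\le Mh^{2/3}/2$, and set
$$
K_1=[x^*/2,Mh^{\frac23}],\qquad K_2=[-Mh^{\frac23},2x_\infty],\qquad d_j(x)=\int_0^xk\,{\bf 1}_{I_j\setminus K_j}\,dy.
$$

\begin{lemma}\label{point}
There is a real function $\Phi_j$ on $I_j$, which is $\ord(h)$ on $K_j\cap(-\infty,1]$, such that
\begin{gather}
k|v_j|+|h\partial v_j|\le Ch^{\frac16}k^{\frac12}e^{-\Phi_j/h},\qquad
k|v_j^\sharp|+|h\partial v_j^\sharp|\le Ch^{\frac16}k^{\frac12}e^{\Phi_j/h},\label{vb}\\
\Phi_j(x)-\Phi_j(y)\ge c|d_j(x)-d_j(y)|-Ch\qquad\text{for }\sigma_jx\ge\sigma_jy.\label{mono}
\end{gather}
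\end{lemma}

\begin{proof}
Let $\psi(s)=\frac23\re s^{3/2}$, with the principal branch. This function is locally Lipschitz on $\C$, and $\psi(e^{2i\pi/3}s)=-\psi(s)$ in the sector $\Sigma=\{-\pi\le\arg s\le\pi/3\}$. For all $s\in\C$ one has \cite[\S\S9.2, 9.7]{NIST}
\begin{equation}\label{airy}
\la s\ra^{\frac14}|\ai(s)|+\la s\ra^{-\frac14}|\ai'(s)|\le Ce^{-\psi(s)},
\end{equation}
and $(\bi+i\ai)(s)=2e^{i\pi/6}\ai(e^{2i\pi/3}s)$. We take $\Phi_j=\psi(\xi_j)$. Since
$$
|p_j|^2\la h^{-\frac23}\xi_j\ra\asymp|p_j|^2+h^{-\frac23}|V_j-z|\asymp h^{-\frac23}k^2,
$$
the bounds \eqref{vb} follow from \eqref{airy} once we know that
\begin{equation}\label{rot}
\psi(e^{2i\pi/3}\xi_j)=-\Phi_j+\ord(h).
\end{equation}
It suffices to check \eqref{mono} and \eqref{rot} on each of the following intervals.

$\bullet$ On $\{\sigma_jx\ge Mh^{2/3}\}$, the arguments of $\xi_j$, $p_j$ and $1+i\theta\nu'$ are small. So $\xi_j\in\Sigma$, and
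$$
\sigma_j\Phi_j'=\re\big(\xi_j^{\frac12}p_j(1+i\theta\nu')\big)\asymp|V_j-z|^{\frac12}\asymp k.
$$

$\bullet$ On $K_j\cap(-\infty,x_\infty]$, the function $\xi_j$ is within $\ord(h)$ of its value at $z=\lambda_0$, which lies in $[-C,Ch^{2/3}]$. So $\Phi_j$ and $\psi(e^{2i\pi/3}\xi_j)$ are both $\ord(h)$.

$\bullet$ For $j=2$ and $x\ge x_\infty$, let $Z=\frac23(-\xi_2)^{3/2}$. Then $dZ/dx=\kappa(1+i\theta\nu')$, with $\kappa=\sqrt{z-V_2(x_\theta)}$ and $\re\kappa\ge c$. Suppose first that $z=\lambda_0$. By (A2) and Cauchy's inequalities, $V_2'=o(1/x)$. Since $\nu\le x\nu'$, this gives $|\im\kappa|\le o(1)\theta\nu'$ as $x_\infty\to\infty$, uniformly in $\theta$. For our fixed $x_\infty$ and $\theta$ we deduce, as $Z(x_\infty)$ is real,
\begin{equation}\label{out}
\frac{d}{dx}\im Z\ge c\nu',\qquad \im Z\ge c\nu.
\end{equation}
The argument of $-\xi_2$ is small, so $\im Z\ge0$ implies $\xi_2\in\Sigma$ and $\Phi_2=-\im Z$. This proves \eqref{mono} and \eqref{rot} for $z=\lambda_0$. Passing to $z\in\cD$ changes $\xi_2$ by $\ord(h)$ on $[x_\infty,2x_\infty]$, which both formulas allow. Beyond $2x_\infty$ it changes $\kappa$ by $\ord(h)$ and $Z$ by $\ord(hx)$, while $\nu=x$. So \eqref{out} remains true there.
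\end{proof}

\begin{proposition}\label{schur}
With norms taken over $I_j$, one has $\|G_j\|_{Y_j\to X_j}\le Ch^{-2/3}$.
\end{proposition}

\begin{proof}
Put $m=w_jk^{-1/2}$. By Lemma \ref{point}, and since $k\le2$,
$$
w_j(x)\big(|G_j|+|h\partial_xG_j|\big)(x,y)\,w_j(y)\le Ch^{-1}m(x)m(y)e^{-c|d_j(x)-d_j(y)|/h}.
$$
By the Schur test with test function $m$, it is enough to show that
$$
\sup_x\int_{I_j}m(y)^2e^{-c|d_j(x)-d_j(y)|/h}dy\le Ch^{\frac13}.
$$
Outside $K_j$ we have $m^2\le\omega^2/k\le h^{-2/3}d_j'$, so this part is at most $Ch^{-2/3}h$. On $K_j$ we have $w_j\le C/\omega$, so that
\[
\int_{K_j}m^2\le C\int_{K_j}\big(h^{\frac23}k^{-3}+h^{\frac13}k^{-1}\big)\le Ch^{\frac13}.\qedhere
\]
\end{proof}

\section{Resolvents}

By density, \eqref{left} extends to all $u\in H^2$ supported in the interior of $I_j$. By Proposition \ref{schur} and \eqref{triv},
\begin{equation}\label{small}
\|h^2G_jS_j\|_{X_j\to X_j}\le Ch.
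\end{equation}
For such $u$ and for $z\in\cD$, we therefore have
\begin{equation}\label{apriori}
\|u\|_{X_j}\le Ch^{-\frac23}\|(P_j^\theta-z)u\|_{Y_j}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{key}]
If $P_j^\theta-z$ is bounded below, it is invertible: its range is closed, and by symmetry and elliptic regularity the annihilator of the range is the kernel. Since $I_2=\R$, estimate \eqref{apriori} thus settles the case $j=2$.

For $j=1$, let $u\in H^2$, $z\in\cD$ and $f=(P_1^\theta-z)u$. Write $\|u\|_1=\|u\|+\|h\partial u\|$. Taking the real part of $(f,\bar u)$, with $\theta$ small, gives $\|u\|_1\le C(\|f\|+\|u\|)$. It also gives $\|u\|_1\le C\|f\|$ when $u$ is supported in $[1,+\infty)$, where $V_1\ge c$. The commutator of $P_1^\theta$ with a fixed cutoff function, applied to $u$, has norm at most $Ch\|u\|_1$. Hence, for every $u$,
\begin{equation}\label{ext}
\|u\|_{1,[2,+\infty)}\le C(\|f\|+h\|u\|).
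\end{equation}
In particular $\|\varphi_0^\theta\|\le C$. Next, let $\chi_0=1$ on $(-\infty,2]$ and $\chi_0=0$ on $[3,+\infty)$. There is no distortion on the support of $\chi_0$. So for $z\in\Omega$ the self-adjointness of $P_1$ and \eqref{ext} give
$$
\|\chi_0u\|\le Ch^{-1}\|(P_1-z)\chi_0u\|\le Ch^{-1}\|f\|+Ch\|u\|.
$$
Adding \eqref{ext}, we see that $R_1(z)$ exists on $\Omega$ and $\|R_1(z)\|\le C/h$.

To insert the weight, take $\chi$ supported in $(x^*/2,+\infty)$ and equal to $1$ on $[x^*/4,+\infty)$. On the support of $1-\chi$ we have $w_1=h^{1/6}$. Thus $\|(1-\chi)u\|_{X_1}\le Ch^{1/6}\|u\|_1$ and $\|[P_1,\chi]u\|_{Y_1}\le Ch^{5/6}\|u\|_1$. Applying \eqref{apriori} to $\chi u$, we obtain
\begin{equation}\label{boot}
\|u\|_{X_1}\le Ch^{-\frac23}\|f\|_{Y_1}+Ch^{\frac16}\|u\|,\qquad z\in\cD.
\end{equation}
With $u=\varphi_0^\theta$ and $z=\lambda_0$, this is the required bound on $\varphi_0^\theta$. For $z\in\Omega$, we use $\|f\|_{Y_1}\le h^{-1/6}\|f\|$ and $\|u\|\le Ch^{-1}\|f\|$ to get $\|R_1\|_{L^2\to X_1}\le Ch^{-5/6}$. By transposition and \eqref{triv}, $\|u\|\le Ch^{-5/6}\|f\|_{Y_1}$. Inserting this into \eqref{boot} ends the proof.
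\end{proof}

The identity \eqref{left} also provides the two approximations needed below. From now on $v_1$ is always taken at $z=\lambda_0$.

\begin{lemma}\label{approx}
For $z\in\cD$, one has $\|R_2(z)-G_2\|_{Y_2\to X_2}\le Ch^{1/3}$. Moreover, there is $c_0=\ord(1)$ such that, on $[x^*/4,+\infty)$,
\begin{equation}\label{phi}
\|\varphi_0^\theta-2c_0h^{-\frac16}v_1\|_{X_1}\le Ch^{\frac76}.
\end{equation}
In particular, since $w_1\ge h^{1/6}$, formula \eqref{c0} holds.
\end{lemma}

\begin{proof}
By \eqref{left}, $R_2-G_2=h^2G_2S_2R_2$, and \eqref{small} applies. Similarly,
$$
\chi\varphi_0^\theta=G_1[P_1,\chi]\varphi_0+h^2G_1S_1\chi\varphi_0^\theta,
$$
and the last term is $\ord(h^{7/6})$ in $X_1$. For $x\ge x^*/4$, formula \eqref{G} shows that the first term is $v_1(x)$ times the constant $\pi h^{-4/3}(v_1^\sharp,[P_1,\chi]\varphi_0)$. As $v_1^\sharp=\ord(h^{1/6})$ on the support of $\chi'$, this constant is $\ord(h^{-1/6})$.
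\end{proof}

\section{Estimate on $r(t,h)$}

By \eqref{born} and \eqref{rem}, we have to compute $[T]$. It will be expressed through the overlap
$$
J(z)=\int_{-\infty}^1v_2(x,z)\,W^*\varphi_0(x)\,dx.
$$

\begin{lemma}\label{overlap}
For $z\in\cD$, one has $J(z)=2c_0a_0(0)A_0(\mu_0)h^{1/2}+\ord(h^{5/6})$.
\end{lemma}

\begin{proof}
By Lemma \ref{point}, $v_2$ is exponentially small in $L^2(-\infty,x^*/4)$ and bounded on $[x^*/4,1]$. So \eqref{phi} gives
$$
J=2c_0h^{-\frac16}\int_{x^*/4}^1v_2\,W^*v_1\,dx+\ord(h).
$$
Put $x=h^{2/3}y$. On the interval of integration, $|d_1|+|d_2|\ge ch|y|^{3/2}-Ch$. Lemma \ref{point} then yields
$$
|v_1v_2|+h^{-\frac13}|v_2\,h\partial v_1|\le Ce^{-c|y|^{3/2}}.
$$
With an error $\ord(h)$ in the integral, we may therefore replace $W^*$ by $a_0(0)$ and restrict to $|y|\le h^{-1/6}$. In this region, \eqref{xi} gives
$$
p_j=\tau_j^{\frac13}+\ord(h^{\frac12}),\qquad h^{-\frac23}\xi_j=\tau_j^{\frac13}\Big(\sigma_jy-\frac{\mu_0}{\tau_j}\Big)+\ord(h^{\frac13}).
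$$
By \eqref{airy} and the mean value inequality, dropping these two errors changes $v_1v_2$ by $\ord(h^{1/3}e^{-c|y|^{3/2}})$. The integral is thus, modulo $\ord(h)$,
$$
a_0(0)h^{\frac23}(\tau_1\tau_2)^{-\frac16}\int_\R\prod_{j=1,2}\ai\Big(\tau_j^{\frac13}\Big(\sigma_jy-\frac{\mu_0}{\tau_j}\Big)\Big)dy.
$$
By the Appendix, this equals $a_0(0)h^{2/3}A_0(\mu_0)$.
\end{proof}

\begin{proposition}\label{jump}
For $z\in\cD$, one has $[T](z)=\alpha h^{-1/3}+\ord(|a_0(0)|+h^{1/3})$.
\end{proposition}

\begin{proof}
Let $f={\bf 1}_{x\le1}W^*\varphi_0$. This function is real, and $\|f\|_{Y_2}\le Ch^{1/6}$. Since $v_1$ is exponentially small in the $X_1$ norm on $[1,+\infty)$, estimate \eqref{phi} gives $\|W_\theta^*\varphi_0^\theta-f\|_{Y_2}\le Ch^{7/6}$. By Proposition \ref{key} and Lemma \ref{approx},
$$
T(z)=(G_2f,f)+\ord(h^{\frac23}).
$$
For $x,y\le1$, the reflection $\Lambda(z)\mapsto\overline{\Lambda(\bar z)}$ leaves $\xi_2$ and $p_2$ unchanged. Its only effect on \eqref{G} is to replace $\bi+i\ai$ by $\bi-i\ai$. Hence $[G_2(x,y)]=h^{-4/3}v_2(x)v_2(y)$, and
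$$
[T](z)=h^{-\frac43}J(z)^2+\ord(h^{\frac23}).
$$
Now apply Lemma \ref{overlap}.
\end{proof}

Since $\lambda_0$ is real, the first term of \eqref{born} does not contribute to $[\cR]$. Proposition \ref{jump} thus gives
$$
h[\cR](\lambda_0+h\zeta)=\frac{\alpha h^{\frac23}}{\zeta^2}+E(\zeta),\qquad E=\ord\big(|a_0(0)|h+h^{\frac43}\big),
$$
with $E$ holomorphic in $\delta_0/2<|\zeta|<\delta_2$. In \eqref{rem}, the first term produces exactly $h^{2/3}q_0(t,h)$.

By Cauchy's inequalities, each derivative of $E$ obeys the same bound as $E$ on $\gamma_0\cap\{|\zeta|\le\delta_1\}$. In the integral containing $E$, write $e^{-iht\zeta}=(1+ht)^{-n}(1+i\partial_\zeta)^ne^{-iht\zeta}$ and integrate by parts $n$ times along $\gamma_0$. The boundary terms at $\pm\delta_0$ cancel, because $g_0-1$ vanishes there to infinite order. For $t\ge0$ we have $|e^{-iht\zeta}|\le1$ on $\gamma_0$. So, for every $n$,
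$$
r(t,h)=h^{\frac23}q_0(t,h)+\ord\big((|a_0(0)|h+h^{\frac43})\la ht\ra^{-n}\big).
$$
This proves \eqref{law} and the last assertion of Theorem \ref{main}. (The first equality in \eqref{law} holds because $g$ is real.)

\section{Estimate on $b(h)$}

Integrate \eqref{born} over the circle $|z-\lambda_0|=\delta_0h$, and use \eqref{pole} and \eqref{T}:
\begin{gather*}
b=-\frac1{2i\pi}\oint\cR(z)\,dz=1+\ord(h^{\frac23}),\\
b\,(\rho_0-\lambda_0)=-\frac1{2i\pi}\oint(z-\lambda_0)\cR(z)\,dz=-h^2T(\lambda_0)+\ord(h^{\frac73}).
\end{gather*}
In particular $\rho_0-\lambda_0=\ord(h^{5/3})$, and Theorem \ref{main} is proved.\qed

\begin{remark}\label{forced}
We justify Remark \ref{misprints}. Suppose that $|\alpha|\ge c$. The last formula and Proposition \ref{jump} give $\im\rho_0=-\pi\alpha h^{5/3}+\ord(h^2)<0$. As $t\to-\infty$, the term $e^{-it\rho_0}$ then grows exponentially. But $|\cA_\phi|\le1$, and $F$ grows at most linearly (move the half-circle across $0$). So the same expansion cannot hold for all negative times.

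Suppose next that \eqref{law} also held with $-2iF$ in place of $F$ and some $b'$ in place of $b$. Subtract the two formulas. Since $F$ decays rapidly at $+\infty$, the choice $t=h^{-4/3}$ gives $b-b'=\ord(h)$. The choice $t=0$ then forces $F(0)=0$, whereas $F(0)=\int_\R(g_0(\zeta)-1)\zeta^{-2}d\zeta<0$.
\end{remark}

\section{Appendix: the Airy integral}

For $a>0$, let $f_a(y)=a^{-1/3}\ai(a^{-1/3}y)$. For $\re p>0$ one has $\int_\R e^{py}f_a(y)\,dy=e^{ap^3/3}$, with absolute convergence \cite[\S9.10]{NIST}. Hence $f_a*f_{a'}=f_{a+a'}$. With $a=1/\tau_1$ and $a'=1/\tau_2$, this gives
\begin{align*}
\int_\R\prod_{j=1,2}\ai\Big(\tau_j^{\frac13}\Big(\sigma_jy-\frac{s}{\tau_j}\Big)\Big)dy
&=(\tau_1\tau_2)^{-\frac13}f_{a+a'}\big(-(a+a')s\big)\\
&=(\tau_1\tau_2)^{\frac16}A_0(s).
\end{align*}

\begin{thebibliography}{BrMa2}

\bibitem[AgCo]{AgCo} J. Aguilar, J.-M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971), 269--279.

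\bibitem[AFH]{AFH} M. Assal, S. Fujii\'e, K. Higuchi, \emph{Transition of the semiclassical resonance widths across a tangential crossing energy-level}, arXiv:2402.19219.

\bibitem[BrMa1]{BrMa1} P. Briet, A. Martinez, \emph{Estimates on the molecular dynamics for the predissociation process}, J. Spectr. Theory 7 (2017), 487--517.

\bibitem[BrMa2]{BrMa2} P. Briet, A. Martinez, \emph{Molecular dynamics at an energy-level crossing}, arXiv:1812.08724.

\bibitem[DaJi]{DaJi} K. Datchev, L. Jin, \emph{Exponential lower resolvent bounds far away from trapped sets}, arXiv:1705.03976.

\bibitem[FMW1]{FMW1} S. Fujii\'e, A. Martinez, T. Watanabe, \emph{Molecular predissociation resonances near an energy-level crossing I: Elliptic interaction}, J. Differential Equations 260 (2016), 4051--4085.

\bibitem[FMW2]{FMW2} S. Fujii\'e, A. Martinez, T. Watanabe, \emph{Molecular predissociation resonances near an energy-level crossing II: Vector field interaction}, arXiv:1607.00778.

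\bibitem[Hu1]{Hu1} W. Hunziker, \emph{Distortion analyticity and molecular resonance curves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 339--358.

\bibitem[Hu2]{Hu2} W. Hunziker, \emph{Resonances, metastable states and exponential decay laws in perturbation theory}, Comm. Math. Phys. 132 (1990), 177--188.

\bibitem[Ka]{Ka} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem[NIST]{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem[Ol]{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem[Ya]{Ya} D. R. Yafaev, \emph{The semiclassical limit of eigenfunctions of the Schr\"odinger equation and the Bohr--Sommerfeld quantization condition, revisited}, St. Petersburg Math. J. 22 (2011), 1051--1067.

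\end{thebibliography}

\end{document}
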